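\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ne}{N^{\epsilon^{-1}}}
\newcommand{\tN}{\widetilde{N}^{\epsilon^{-1}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title[A short proof of the LDP for locally monotone SPDEs]{A short proof of the large deviation principle for locally monotone SPDEs driven by L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

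\begin{document}

\begin{abstract}
Wu, Zhai and Zhu proved a Freidlin--Wentzell large deviation principle for locally monotone stochastic partial differential equations with multiplicative L\'evy noise, with no compactness assumption on the Gelfand triple. We give a short direct proof. After a finite-dimensional corrector is subtracted, one supermartingale inequality shows that, up to an exponentially small probability, the solution is close to a skeleton path whenever the rescaled Poisson measure is close to the control on finitely many sets. Both large deviation bounds, and the continuity of the skeleton map, then follow from Cram\'er's theorem.

The proof needs no variational representation, no controlled stochastic equation and no estimate of time increments. It gives the bounds in the uniform norm, and it replaces the square-exponential integrability of the noise coefficient by exponential integrability of every order.

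\vspace{3mm}\noindent{\bf Keywords:} large deviation principle; L\'evy noise; local monotonicity; Azencott's method
\end{abstract}

\maketitle

\section{Introduction}

A Freidlin--Wentzell large deviation principle (LDP) gives the exponential cost for a system with small noise to follow a prescribed path. When the noise consists of small and frequent jumps, the system follows an unusual path by changing the intensity of its jumps, and the cost is the entropy of that change. This paper concerns such an LDP for stochastic partial differential equations (SPDEs) with locally monotone drift on a Gelfand triple $V\subset H\subset V^*$. The class includes the $p$-Laplace, Burgers and two-dimensional Navier--Stokes equations; see \cite{BLZ}.

For evolution equations with additive L\'evy noise, large deviations go back to R\"ockner and Zhang \cite{RZ}. Most results for multiplicative noise use the weak convergence method, which rests on the variational representation of Budhiraja, Dupuis and Maroulas \cite{BDM}. It was applied to equations in duals of nuclear spaces in \cite{BCD}, to locally monotone equations in \cite{XZ}, and recently to a class of fluid models in \cite{GaS}. These three papers use compact embeddings, which are usually unavailable on unbounded domains.

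Wu and Zhai \cite{WZ} removed the compactness assumption for porous media equations, and Wu, Zhai and Zhu \cite[Theorem 3.7]{WZZ} removed it in the general locally monotone setting. The proof in \cite{WZZ} checks the weak convergence criterion of \cite{LSZZ}. It solves the skeleton equation by a Galerkin scheme followed by a fixed point argument. It obtains a controlled SPDE from the Yamada--Watanabe and Girsanov theorems and compares it with the skeleton equation. Its longest part proves that the skeleton path depends continuously on the control, by two cut-offs, a dyadic time discretization and entropy estimates from \cite{WZ}. The same discretization scheme is used in the later work \cite{JLL}. We know of no other proof of the theorem of \cite{WZZ}.

We prove that theorem by Azencott's method \cite{Az}, which compares the solution $X^\epsilon$ with one fixed skeleton path $Y^g$ on the event that the rescaled Poisson measure $\mu^\epsilon$ is near the measure $\hat g$ with density $g$. The obstacle is that $\mu^\epsilon-\hat g$ is small only in a weak sense. In the energy identity it is integrated against $\la f(s,Y^g_s,z),X^\epsilon_{s-}-Y^g_s\ra$, where $f$ is the noise coefficient, and we have no compactness for $X^\epsilon$. We remove this term instead of estimating it. We approximate $f(s,Y^g_s,z)$ by a simple function $\varphi$ with values in $V$ and subtract the corrector
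\[
R_t=\int_{(0,t]\times Z}\varphi\,d(\mu^\epsilon-\hat g)
\]
from $X^\epsilon-Y^g$. Since $R$ is finite-dimensional, weak closeness makes it small in the norm of $V$, so it can be paired with the drift at little cost.

A single inequality, Lemma \ref{lem:energy}, then does all the stochastic analysis. We apply it once to $X^\epsilon$ and once to the corrected difference. The continuity of the skeleton map follows in a few lines and needs no estimate of its own. Apart from textbook analysis and stochastic calculus, we quote only the It\^o formula for the squared norm and Cram\'er's theorem in $\R^k$.

Several ingredients have precedents. Lemma \ref{lem:energy} is a jump version of a classical estimate for diffusions, in which It\^o's formula is applied to a power of order $1/\epsilon$; see \cite[Lemma 5.6.18]{DZ}. Subtracting the noise from the solution is a standard device when the noise is additive. For Gaussian noise, Theewis and Veraar \cite{TV} prove continuity of the skeleton map without compact embeddings by a density argument for the coefficient frozen along the limit path, and our choice of $\varphi$ is in the same spirit. Our contribution is to combine these devices into one estimate on the original stochastic equation.

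Section \ref{sec:pre} fixes the setting. Section \ref{sec:main} states the theorem and deduces it from two claims, \textbf{(C1)} on the noise and \textbf{(C2)} on the equation. Section \ref{sec:skel} solves the skeleton equation, and Sections \ref{sec:C1} and \ref{sec:C2} prove the two claims.

\section{Preliminaries}\label{sec:pre}

Fix $T>0$, a locally compact Polish space $Z$, and a Borel measure $\nu$ on $Z$ that is finite on compact sets. Put $E=[0,T]\times Z$ and $\nu_T=\mathrm{Leb}\otimes\nu$. Choose compact sets $E_n\uparrow E$ such that every compact subset of $E$ lies in some $E_n$.

Let $M_{FC}(E)$ be the set of Borel measures on $E$ that are finite on compact sets. A \emph{cylinder} is a set
\begin{equation}\label{eq:cyl}
\cU=\big\{\mu\in M_{FC}(E):\ (\mu(B_1),\dots,\mu(B_k))\in O\big\},
\end{equation}
where the $B_i$ are relatively compact Borel sets and $O\subset\R^k$ is open. Finite unions and finite intersections of cylinders are cylinders. We give $M_{FC}(E)$ the topology that they generate.

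We work on a filtered probability space satisfying the usual conditions. For $\epsilon\in(0,1)$, let $\Ne$ be a Poisson random measure on $E$, relative to the filtration, with intensity $\epsilon^{-1}\nu_T$. Let $\tN$ be its compensated version, and put
\[
\mu^\epsilon=\epsilon\Ne,\qquad\text{so that}\qquad \epsilon\tN=\mu^\epsilon-\nu_T .
\]

Let $V\subset H\subset V^*$ be a Gelfand triple: $H$ is a separable Hilbert space, and $V$ is a separable reflexive Banach space embedded continuously and densely in $H$. Both the duality and the inner product of $H$ are written $\la\cdot,\cdot\ra$. Fix $\alpha>1$ and put $\alpha'=\alpha/(\alpha-1)$. We abbreviate $L^p([0,T];V)$ to $L^p(V)$, and likewise for $H$ and $V^*$. The space $D([0,T];H)$ of c\`adl\`ag paths carries the Skorokhod topology, and $\|y\|_\infty=\sup_{t\le T}\|y_t\|_H$.

Given $x\in H$ and Borel maps $\A:[0,T]\times V\to V^*$ and $f:[0,T]\times H\times Z\to H$, the equation is
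\begin{equation}\label{eq:spde}
X^\epsilon_t=x+\int_0^t\A(s,X^\epsilon_s)\,ds+\epsilon\int_0^t\!\!\int_Z f(s,X^\epsilon_{s-},z)\,\tN(dz,ds),\qquad t\in[0,T].
\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} is an adapted c\`adl\`ag $H$-valued process $X^\epsilon$ that almost surely belongs to $L^\alpha(V)$ and satisfies \eqref{eq:spde} in $V^*$. Inside $\A$ one takes a progressively measurable $V$-valued $dt\otimes\PP$-version of $X^\epsilon$.
\end{definition}

We need the It\^o formula for the squared norm with an additional deterministic drift in $L^1(H)$. Let $\cW$ be the space of functions $y\in L^\alpha(V)$ of the form $y_t=y_0+\int_0^ty'_s\,ds$ in $V^*$, with $y'\in L^{\alpha'}(V^*)+L^1(H)$. Let $\xi$ be an adapted c\`adl\`ag $H$-valued process with paths in $L^\alpha(V)$ such that
\[
\xi_t=\xi_0+\int_0^ta^0_s\,ds+\epsilon\int_0^t\!\!\int_Z\sigma(s,z)\,\tN(dz,ds).
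\]
Here $\xi_0\in H$, the process $a^0$ is progressively measurable with paths in $L^{\alpha'}(V^*)$, and $\sigma$ is predictable with $\int_E\|\sigma\|_H^2\,d\nu_T<\infty$ a.s. For deterministic $y\in\cW$, we call $U=\xi+y$ an \emph{It\^o process} with drift $a=a^0+y'$ and jump coefficient $\sigma$.

\begin{lemma}\label{lem:ito}
We have $\cW\subset C([0,T];H)$, and every It\^o process satisfies
\begin{equation}\label{eq:ito}
d\|U_t\|_H^2=2\la a_t,U_t\ra\,dt+2\epsilon\int_Z\la\sigma,U_{t-}\ra\,\tN(dz,dt)+\epsilon^2\int_Z\|\sigma\|_H^2\,\Ne(dz,dt).
\end{equation}
In particular, the chain rule $\frac{d}{dt}\|y\|_H^2=2\la y',y\ra$ holds in $\cW$.
\end{lemma}

\begin{proof}
For $y=0$, formula \eqref{eq:ito} is due to Gy\"ongy and Krylov \cite{GK}; see also \cite[Theorem 2.1]{GS} with $m=1$. This case covers $y\in C^1([0,T];V)$, which can be absorbed into $\xi$.

Now let $y\in\cW$, with $y'=u+v$, $u\in L^{\alpha'}(V^*)$ and $v\in L^1(H)$. Reflect $y$ at $0$ and $T$ and mollify in time. This gives $y^n\in C^1([0,T];V)$ with $(y^n)'=u^n+v^n$, where $(y^n,u^n,v^n)\to(y,u,v)$ in $L^\alpha(V)\times L^{\alpha'}(V^*)\times L^1(H)$. For $w=y^n-y^k$ we have
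\[
\|w\|_\infty^2\le\min_t\|w_t\|_H^2+2\|u^n-u^k\|_{L^{\alpha'}(V^*)}\|w\|_{L^\alpha(V)}+2\|v^n-v^k\|_{L^1(H)}\|w\|_\infty .
\]
Hence $y^n\to y$ in $C([0,T];H)$, and \eqref{eq:ito} for $\xi+y^n$ passes to the limit in probability.
\end{proof}

\section{Hypotheses and main result}\label{sec:main}

For $\varpi>0$, let $\cH^\varpi$ be the set of Borel functions $h:E\to[0,\infty)$ such that $\int_Be^{\varpi h}\,d\nu_T<\infty$ whenever $\nu_T(B)<\infty$. Put $\cH^\infty=\bigcap_{\varpi>0}\cH^\varpi$.

We are given constants $\beta\ge0$ and $\theta,C,\varpi_0>0$, a nonnegative $F\in L^1([0,T])$, and a Borel function $\rho:V\to[0,\infty)$. The following are assumed for all $v,v_1,v_2\in V$ and $(t,z)\in E$.
\begin{itemize}
\item[\textbf{(H1)}] The function $r\mapsto\la\A(t,v_1+rv_2),v\ra$ is continuous on $\R$.
\item[\textbf{(H2)}] $2\la\A(t,v_1)-\A(t,v_2),v_1-v_2\ra\le(F_t+\rho(v_2))\|v_1-v_2\|_H^2$.
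\item[\textbf{(H3)}] $2\la\A(t,v),v\ra+\theta\|v\|_V^\alpha\le F_t(1+\|v\|_H^2)$.
\item[\textbf{(H4)}] $\|\A(t,v)\|_{V^*}^{\alpha'}\le(F_t+C\|v\|_V^\alpha)(1+\|v\|_H^\beta)$.
\item[\textbf{(H5)}] $\rho(v)\le C(1+\|v\|_V^\alpha)(1+\|v\|_H^\beta)$.
\item[\textbf{(H6)}] $\|f(t,v,z)\|_H\le L_f(t,z)(1+\|v\|_H)$, where $L_f\in L^2(\nu_T)\cap\cH^\infty$.
\item[\textbf{(H7)}] $\|f(t,v_1,z)-f(t,v_2,z)\|_H\le G_f(t,z)\|v_1-v_2\|_H$, where $G_f\in L^2(\nu_T)\cap\cH^{\varpi_0}$.
\end{itemize}
Enlarging $\rho$, we may assume equality in \textbf{(H5)}. Then $\rho$ is continuous.

\begin{remark}
These are the hypotheses of \cite{WZZ}, except that \textbf{(H6)} is weaker. In \cite{WZZ}, $e^{\delta L_f^2}$ must be integrable on sets of finite measure for some $\delta>0$. This implies $L_f\in\cH^\infty$, because $\varpi L_f\le\delta L_f^2+\varpi^2/(4\delta)$.
\end{remark}

\begin{remark}
The LDP is a statement about the solutions of \eqref{eq:spde}, and we take them as given. For their existence and uniqueness see \cite[Theorem 1.2]{BLZ} and its adaptation in \cite[Section 3]{WZZ}. We use nothing about them beyond Definition \ref{def:sol}.
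\end{remark}

Let $\ell(r)=r\log r-r+1$, with $\ell(0)=1$. For Borel functions $g:E\to[0,\infty)$ and real $K>0$, put
\[
Q(g)=\int_E\ell(g)\,d\nu_T,\qquad S^K=\{g:Q(g)\le K\},\qquad S=\bigcup_{K>0}S^K .
\]
Since $\ell$ grows superlinearly, each $g\in S$ defines a measure $\hat g=g\,\nu_T\in M_{FC}(E)$. We identify $g$ with $\hat g$, so that $S\subset M_{FC}(E)$. The \emph{skeleton equation} with control $g\in S$ is
\begin{equation}\label{eq:skel}
Y^g_t=x+\int_0^t\A(s,Y^g_s)\,ds+\int_0^t\!\!\int_Zf(s,Y^g_s,z)(g(s,z)-1)\,\nu(dz)\,ds .
\end{equation}
Proposition \ref{prop:skel} shows that it has exactly one solution in $C([0,T];H)\cap L^\alpha(V)$.

\begin{theorem}\label{thm:main}
Assume \textbf{(H1)}--\textbf{(H7)}, and let $X^\epsilon$ solve \eqref{eq:spde} for each $\epsilon\in(0,1)$. Then $\{X^\epsilon\}$ satisfies the LDP on $D([0,T];H)$ with rate function
\[
I(y)=\inf\{Q(g):\ g\in S,\ Y^g=y\},\qquad\inf\emptyset=\infty .
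\]
That is, the level sets $\{I\le M\}$, $M<\infty$, are compact, and for open $\mathcal G$ and closed $\mathcal C$,
\[
\liminf_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in\mathcal G)\ge-\inf_{\mathcal G}I,\qquad
\limsup_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in\mathcal C)\le-\inf_{\mathcal C}I .
\]
Moreover, the level sets are compact for $\|\cdot\|_\infty$, and the two bounds hold for all Borel subsets of $D([0,T];H)$ that are respectively open and closed for $\|\cdot\|_\infty$.
\end{theorem}

\begin{proof}
We use two claims, proved in Sections \ref{sec:C1} and \ref{sec:C2}.
\begin{itemize}
\item[\textbf{(C1)}] Each $S^K$ is compact, and every cylinder $\cU$ satisfies
\begin{align}
\liminf_{\epsilon\to0}\epsilon\log\PP(\mu^\epsilon\in\cU)&\ge-Q(g)&&\text{if }g\in S\cap\cU,\label{eq:lower}\\
\limsup_{\epsilon\to0}\epsilon\log\PP(\mu^\epsilon\notin\cU)&\le-K&&\text{if }S^K\subset\cU.\label{eq:upper}
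\end{align}
\item[\textbf{(C2)}] For $g\in S$ and $K,\eta>0$ there is a cylinder $\cU=\cU(g,K,\eta)$ containing $g$ such that
\[
\PP\big(\mu^\epsilon\in\cU,\ \|X^\epsilon-Y^g\|_\infty>\eta\big)\le2e^{-K/\epsilon}\qquad\text{for all }\epsilon<\min(1,\varpi_0/8).
\]
\end{itemize}
The uniform topology is finer than the Skorokhod topology, so it suffices to prove the last sentence of the theorem. Balls below are closed balls for $\|\cdot\|_\infty$.

\emph{Level sets.} Let $g\in S^K$, $\eta>0$ and $\cU=\cU(g,K+1,\eta)$. Take any $h\in S^K\cap\cU$ and put $\cU'=\cU(h,K+1,\eta)$. By \eqref{eq:lower} applied to $h$, for small $\epsilon$,
\[
\PP(\mu^\epsilon\in\cU\cap\cU')>4e^{-(K+1)/\epsilon}.
\]
By \textbf{(C2)}, some sample path of $X^\epsilon$ is therefore within $\eta$ of both $Y^g$ and $Y^h$, and so $\|Y^g-Y^h\|_\infty\le2\eta$. Thus $g\mapsto Y^g$ is continuous on the compact set $S^K$. Hence $\{I\le M\}=\bigcap_{K>M}\{Y^g:g\in S^K\}$ is compact for every $M\ge0$.

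\emph{Lower bound.} Let $g\in S$ with $Y^g\in\mathcal G$. Choose $\eta>0$ such that $\mathcal G$ contains the $\eta$-ball around $Y^g$, and take $K>Q(g)$. By \textbf{(C2)},
\[
\PP(X^\epsilon\in\mathcal G)\ge\PP\big(\mu^\epsilon\in\cU(g,K,\eta)\big)-2e^{-K/\epsilon}.
\]
Now \eqref{eq:lower} gives $\liminf\epsilon\log\PP(X^\epsilon\in\mathcal G)\ge-Q(g)$. Optimize over $g$.

\emph{Upper bound.} We may assume $\inf_{\mathcal C}I>0$. Let $0<K<\inf_{\mathcal C}I$. For each $g\in S^K$ we have $Y^g\notin\mathcal C$, so a ball of some radius $\eta_g>0$ around $Y^g$ misses $\mathcal C$. Finitely many of the cylinders $\cU(g,K,\eta_g)$, say $n$ of them, cover $S^K$. Their union $\cU$ is a cylinder, and \textbf{(C2)} gives
\[
\PP(X^\epsilon\in\mathcal C)\le\PP(\mu^\epsilon\notin\cU)+2ne^{-K/\epsilon}.
\]
Apply \eqref{eq:upper} and let $K\uparrow\inf_{\mathcal C}I$.
\end{proof}

The integrability assumptions on $L_f$ and $G_f$ enter through the next lemma. Put
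\[
\Phi(r)=e^r-1-r .
\]
This function is convex, and it is increasing on $[0,\infty)$.

\begin{lemma}\label{lem:young}
We have $\int_E\Phi(\varpi_0G_f)\,d\nu_T<\infty$, and $\int_E\Phi(\varpi L_f)\,d\nu_T<\infty$ for every $\varpi>0$. For Borel $h\ge0$ and $g\in S$,
\begin{equation}\label{eq:young}
\int_Eh\,|g-1|\,d\nu_T\le\int_E\Phi(h)\,d\nu_T+Q(g).
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in L^2(\nu_T)\cap\cH^\varpi$. The set $\{h>1\}$ has finite measure, and $\Phi(\varpi h)\le e^{\varpi h}$ there. Elsewhere $\Phi(\varpi h)\le\Phi(\varpi)h^2$. This proves the first sentence. Inequality \eqref{eq:young} follows from Young's inequality $r(g-1)\le\Phi(r)+\ell(g)$ with $r=\pm h$, since $\Phi(-h)\le\Phi(h)$.
\end{proof}

\section{Well-posedness of the skeleton equation}\label{sec:skel}

We include the control term in the drift and use the Galerkin--Minty argument with an exponential weight, as in \cite{LR,BLZ}. We give the details because the control term is only integrable in time.

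\begin{proposition}\label{prop:skel}
For each $g\in S$, equation \eqref{eq:skel} has a unique solution in $C([0,T];H)\cap L^\alpha(V)$. This solution belongs to $\cW$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:young}, the function $b=1+\int_Z(L_f+G_f)|g-1|\,d\nu$ belongs to $L^1([0,T])$. After changing $g$ on a null set, we may assume that $b$ is finite everywhere. Put
\[
B(t,v)=\int_Zf(t,v,z)(g(t,z)-1)\,\nu(dz),\qquad\A_g=\A+B .
\]
Then $\|B(t,v)\|_H\le b_t(1+\|v\|_H)$, and $B(t,\cdot)$ is $b_t$-Lipschitz for the norm of $H$. So $\A_g$ satisfies \textbf{(H1)}--\textbf{(H3)} with $F^g=F+3b$ in place of $F$. We omit time arguments from now on.

Any solution lies in $\cW$ by \textbf{(H4)}. Uniqueness follows from the chain rule, \textbf{(H2)} and Gronwall's inequality, since $\rho$ is integrable along a solution by \textbf{(H5)}. We turn to existence.

(\emph{Step 1: approximation.}) Take increasing finite-dimensional subspaces $H_n\subset V$ whose union is dense in $V$. Let $x_n$ be the orthogonal projection of $x$ onto $H_n$. Consider the equation in $H_n$
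\[
\la y_n',v\ra=\la\A_g(y_n),v\ra\quad(v\in H_n),\qquad y_n(0)=x_n .
\]
On each ball of $H_n$, the vector field is bounded by an integrable function of time. It is also continuous in space. Indeed, if $\zeta$ is a limit of its values along a sequence tending to $u$, then \textbf{(H2)} gives $\la\zeta-\A_g(u-rv),v\ra\le O(r)$ as $r\downarrow0$ for each $v\in H_n$, and \textbf{(H1)} identifies $\zeta$ as the value at $u$. So Carath\'eodory's theorem gives a local solution.

By \textbf{(H3)} and Gronwall's inequality, the $y_n$ exist on $[0,T]$ and are bounded in $L^\infty(H)\cap L^\alpha(V)$. Using \textbf{(H4)}, pass to a subsequence along which
\begin{itemize}
\item $y_n\to Y$ weakly in $L^\alpha(V)$ and weakly$^*$ in $L^\infty(H)$;
\item $\A(y_n)\to\zeta_1$ weakly in $L^{\alpha'}(V^*)$, and $B(y_n)/b\to\zeta_2$ weakly$^*$ in $L^\infty(H)$.
\end{itemize}
Testing against $\bigcup_nH_n$ shows that $Y$ has the version $Y_t=x+\int_0^t(\zeta_1+b\zeta_2)\,ds$, which lies in $\cW$, and that $y_n(T)\to Y_T$ weakly in $H$.

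(\emph{Step 2: identification of $Y'$.}) For $u\in L^\infty(H)\cap L^\alpha(V)$, put $k=F^g+\rho(u)\in L^1([0,T])$ and $w_t=\exp(-\int_0^tk\,ds)$. By \textbf{(H2)} and the chain rule,
\begin{align*}
0&\ge\int_0^Tw\big(2\la\A_g(y_n)-\A_g(u),y_n-u\ra-k\|y_n-u\|_H^2\big)\,dt\\
&=w_T\|y_n(T)\|_H^2-\|x_n\|_H^2\\
&\qquad-\int_0^Tw\big(2\la\A_g(y_n),u\ra+2\la\A_g(u),y_n-u\ra-k\la2y_n-u,u\ra\big)\,dt .
\end{align*}
The last integral converges by Step 1. Also $x_n\to x$, and $\liminf\|y_n(T)\|_H\ge\|Y_T\|_H$. Taking the lower limit and using the chain rule for $Y$, we get
\[
\int_0^Tw\big(2\la Y'-\A_g(u),Y-u\ra-k\|Y-u\|_H^2\big)\,dt\le0 .
\]
Choose $u=Y-r\psi$ with $\psi\in L^\infty(V)$, divide by $r$, and let $r\downarrow0$. By \textbf{(H1)}, \textbf{(H4)}, \textbf{(H5)} and dominated convergence,
\[
\int_0^Te^{-\int_0^t(F^g+\rho(Y))\,ds}\,\la Y'-\A_g(Y),\psi\ra\,dt\le0 .
\]
Since $\psi$ is arbitrary, $Y'=\A_g(Y)$.
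\end{proof}

\section{The verification of \textbf{(C1)}}\label{sec:C1}

Claim \textbf{(C1)} is a form of the classical LDP for Poisson random measures; compare \cite{Le}. We include the short proof.

\begin{proposition}
Claim \textbf{(C1)} holds.
\end{proposition}

\begin{proof}
Let $D_n=E_n\setminus E_{n-1}$, with $E_0=\emptyset$. On the positive cone of $L^1(D_n,\nu_T)$, the functional $Q_n(g)=\int_{D_n}\ell(g)\,d\nu_T$ is convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous. The set $\{Q_n\le K\}$ is uniformly integrable, so it is weakly compact by the Dunford--Pettis theorem. Thus $S^K=\{\sum_nQ_n\le K\}$ is a closed subset of the compact product $\prod_n\{Q_n\le K\}$. For relatively compact $B$, the map $g\mapsto\hat g(B)$ is continuous in the product topology. Hence $S^K$ is compact in $M_{FC}(E)$.

Now let $\cU$ be as in \eqref{eq:cyl}. Splitting the $B_i$, we may assume that they are disjoint. We may also assume $m_i=\nu_T(B_i)>0$, because a null set has mass zero for every $\hat g$ and almost surely for $\mu^\epsilon$. The variables $\epsilon^{-1}\mu^\epsilon(B_i)$ are independent and Poisson with means $m_i/\epsilon$. By Cram\'er's theorem (for a continuous parameter, use \cite[Theorem 2.3.6]{DZ}), the vector $(\mu^\epsilon(B_i))_{i\le k}$ satisfies the LDP in $\R^k$ with rate function
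\[
J(r)=\sum_{i=1}^km_i\,\ell(r_i/m_i)\quad\text{on }[0,\infty)^k,\qquad J=\infty\quad\text{elsewhere}.
\]
By Jensen's inequality, $J(\hat g(B_1),\dots,\hat g(B_k))\le Q(g)$. This gives \eqref{eq:lower}.

Conversely, suppose $J(r)\le K$. The function $g$ equal to $r_i/m_i$ on $B_i$ and to $1$ elsewhere lies in $S^K$, and $\hat g(B_i)=r_i$. So if $S^K\subset\cU$, then $J>K$ on the closed set $\R^k\setminus O$. This gives \eqref{eq:upper}.
\end{proof}

\section{The verification of \textbf{(C2)}}\label{sec:C2}

For $u\in H$, put $\Lambda(u)=(1+\|u\|_H^2)^{1/2}$. Then $1+\|u\|_H\le\sqrt2\,\Lambda(u)$. The next lemma is a stochastic counterpart of \eqref{eq:young}: outside an event of probability $e^{-K/\epsilon}$, the noise obeys the same energy bound as a control of cost $K$.

\begin{lemma}\label{lem:energy}
Let $K>0$ and $\lambda\ge2\epsilon$. Let $U$ be an It\^o process with drift $a$ and jump coefficient $\sigma$, and suppose that $\int_E\Phi(\lambda\|\sigma\|_H)\,d\nu_T<\infty$ a.s. Put
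\[
\Theta_t=\lambda\int_0^t\frac{\la a_s,U_s\ra}{\Lambda(U_s)^2}\,ds+\int_0^t\!\!\int_Z\Phi\Big(\frac{\lambda\|\sigma(s,z)\|_H}{\Lambda(U_s)}\Big)\,\nu(dz)\,ds .
\]
Then, with probability at least $1-e^{-K/\epsilon}$,
\begin{equation}\label{eq:energy}
\lambda\log\frac{\Lambda(U_t)}{\Lambda(U_0)}\le K+\Theta_t\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\lambda/\epsilon\ge2$ and $\Psi=\Lambda^p$, so that $\Psi'(u)v=p\Lambda(u)^{p-2}\la u,v\ra$. For $u,v\in H$ and $r\ge0$ we have $\Lambda(u+rv)\le\Lambda(u)+r\|v\|_H\le\Lambda(u)e^{rq}$, where $q=\|v\|_H/\Lambda(u)$. Hence
\[
0\le\frac{d^2}{dr^2}\Psi(u+rv)\le p(p-1)\Lambda(u+rv)^{p-2}\|v\|_H^2\le\Psi(u)(pq)^2e^{rpq}.
\]
Integrating against $(1-r)\,dr$ over $[0,1]$ gives
\begin{equation}\label{eq:taylor}
0\le\Delta(u,v):=\Psi(u+v)-\Psi(u)-\Psi'(u)v\le\Psi(u)\,\Phi\Big(\frac{p\|v\|_H}{\Lambda(u)}\Big).
\end{equation}
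By Lemma \ref{lem:ito} and the scalar It\^o formula,
\begin{align*}
d\Psi(U_t)={}&p\Lambda(U_t)^{p-2}\la a_t,U_t\ra\,dt+\epsilon\int_Z\Psi'(U_{t-})\sigma\,\tN(dz,dt)\\
&+\int_Z\Delta(U_{t-},\epsilon\sigma)\,\Ne(dz,dt).
\end{align*}
The last term has compensator $\epsilon^{-1}\int_Z\Delta(U_t,\epsilon\sigma)\,\nu(dz)\,dt$, whose total mass is a.s.\ finite by \eqref{eq:taylor} and the assumption on $\sigma$. Since $p\epsilon=\lambda$, inequality \eqref{eq:taylor} yields
\[
d\Psi(U_t)\le\epsilon^{-1}\Psi(U_t)\,d\Theta_t+dM_t
\]
for a local martingale $M$. The process $\Theta$ is continuous and of finite variation. So $e^{-\Theta_t/\epsilon}\Psi(U_t)/\Psi(U_0)$ is a nonnegative local supermartingale starting at $1$, and hence a supermartingale. By the maximal inequality, its supremum exceeds $e^{K/\epsilon}$ with probability at most $e^{-K/\epsilon}$. Taking logarithms gives \eqref{eq:energy}.
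\end{proof}

\begin{proposition}
Claim \textbf{(C2)} holds.
\end{proposition}

\begin{proof}
Fix $g$, $K$ and $\eta$. Put $\lambda=\varpi_0/4$, let $\epsilon<\min(1,\lambda/2)$, and write $X=X^\epsilon$ and $Y=Y^g$. A number $\delta\in(0,1)$ will be chosen at the end. The constants $c_1,c_2$ below are deterministic and depend on neither $\epsilon$ nor $\delta$.

(\emph{Step 1: an a priori bound.}) By \textbf{(H4)} and \textbf{(H6)}, $X$ is an It\^o process. Its jump coefficient is bounded $\nu_T$-a.e.\ by $(1+\|X\|_\infty)L_f$, because $X_{s-}=X_s\in V$ for a.e.\ $s$. By Lemma \ref{lem:young}, we may apply Lemma \ref{lem:energy}. Together with \textbf{(H3)} and \textbf{(H6)}, it gives an event $\Omega_1$ of probability at least $1-e^{-K/\epsilon}$ on which, for all $t$,
\begin{align*}
\lambda\log\Lambda(X_t)&+\frac{\lambda\theta}2\int_0^t\frac{\|X_s\|_V^\alpha}{\Lambda(X_s)^2}\,ds\\
&\le\lambda\log\Lambda(x)+K+\frac\lambda2\int_0^TF_s\,ds+\int_E\Phi(2\lambda L_f)\,d\nu_T .
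\end{align*}
Both terms on the left are nonnegative. The first bounds $\|X\|_\infty$, and the second then bounds $\int_0^T\|X_s\|_V^\alpha\,ds$. By \textbf{(H4)}, it follows that
\begin{equation}\label{eq:apriori}
\int_0^T\|\A(s,X_s)-\A(s,Y_s)\|_{V^*}\,ds\le c_1\qquad\text{on }\Omega_1 .
\end{equation}

(\emph{Step 2: the corrector and the cylinder.}) Put $\phi(s,z)=f(s,Y_s,z)$. Then $\|\phi\|_H\le(1+\|Y\|_\infty)L_f$ a.e. Choose a sequence $v_0=0,v_1,v_2,\dots$ in $V$ that is dense in $H$. On $E_n$, let $\varphi_n$ be the first of $v_0,\dots,v_n$ that is nearest to $\phi$ in $H$. Off $E_n$, let $\varphi_n=0$. Then $\|\phi-\varphi_n\|_H\le\|\phi\|_H$, and $\varphi_n\to\phi$ pointwise in $H$. By Lemma \ref{lem:young} and dominated convergence, we can fix $\varphi=\varphi_n$ such that
\begin{equation}\label{eq:chi}
\int_E\Phi(2\lambda\chi)\,d\nu_T\le1,\qquad\text{where }\chi=\delta^{-1}\|\phi-\varphi\|_H .
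\end{equation}

Write $\varphi=\sum_{i=1}^nv_i1_{B_i}$ with Borel sets $B_i\subset E_n$, and put $B_i^t=B_i\cap((0,t]\times Z)$. Define
\[
R_t=\int_{(0,t]\times Z}\varphi\,d(\mu^\epsilon-\hat g)=\sum_{i=1}^n\big(\mu^\epsilon(B_i^t)-\hat g(B_i^t)\big)v_i .
\]
The functions $t\mapsto\hat g(B^t_i)$ are continuous. Given $\gamma>0$, choose times $0=t_0<\dots<t_l=T$ such that each of these functions increases by at most $\gamma$ between consecutive times. The cylinder
\[
\cU=\big\{\mu:\ |\mu(B_i^{t_j})-\hat g(B_i^{t_j})|<\gamma\ \text{ for all }i,j\big\}
\]
contains $g$ and does not depend on $\epsilon$. By monotonicity in $t$, every $\mu\in\cU$ satisfies $|\mu(B_i^t)-\hat g(B_i^t)|\le2\gamma$ for all $i$ and $t$. We fix $\gamma$ so small that
\begin{equation}\label{eq:R}
\sup_t\|R_t\|_V\le\delta^2\quad\text{and}\quad\|R\|_\infty\le\delta\qquad\text{on }\{\mu^\epsilon\in\cU\}.
\end{equation}

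(\emph{Step 3: the corrected difference.}) Let $U=(X-Y-R)/\delta$. Then $U_0=0$ and
\[
\delta U_t=\Big(X_t-\epsilon\int_0^t\!\!\int_Z\varphi\,\tN(dz,ds)\Big)-\Big(Y_t-\int_0^t\!\!\int_Z\varphi\,(g-1)\,\nu(dz)\,ds\Big).
\]
Both integrals have bounded paths in $V$, and the second bracket is a deterministic element of $\cW$. So $U$ is an It\^o process, with
\begin{align*}
a_s&=\delta^{-1}\big(\A(s,X_s)-\A(s,Y_s)\big)-\delta^{-1}\int_Z(\phi-\varphi)(g-1)\,d\nu,\\
\sigma(s,z)&=\delta^{-1}\big(f(s,X_{s-},z)-\varphi(s,z)\big).
\end{align*}
Since $\|\varphi\|_H\le2\|\phi\|_H$, the coefficient $\sigma$ is again bounded a.e.\ by a finite random multiple of $L_f$. By Lemma \ref{lem:energy}, inequality \eqref{eq:energy} holds for $U$ on an event $\Omega_2$ of probability at least $1-e^{-K/\epsilon}$.

The rest of the argument is pathwise, on $\Omega_1\cap\Omega_2\cap\{\mu^\epsilon\in\cU\}$. By \eqref{eq:R},
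\begin{equation}\label{eq:XY}
\|X_s-Y_s\|_H\le\delta(\|U_s\|_H+1)\le\sqrt2\,\delta\,\Lambda(U_s).
\end{equation}
The part of $\la a_s,U_s\ra$ that contains $\A$ is
\[
\delta^{-2}\la\A(s,X_s)-\A(s,Y_s),X_s-Y_s\ra-\delta^{-2}\la\A(s,X_s)-\A(s,Y_s),R_s\ra .
\]
We bound the first term by \textbf{(H2)} and \eqref{eq:XY}, and the second by \eqref{eq:R}. Since $\Lambda(u)^2\ge\max(1,\|u\|_H)$, we obtain, for a.e.\ $s$,
\begin{equation}\label{eq:drift}
\frac{\la a_s,U_s\ra}{\Lambda(U_s)^2}\le F_s+\rho(Y_s)+\|\A(s,X_s)-\A(s,Y_s)\|_{V^*}+\int_Z\chi\,|g-1|\,d\nu .
\end{equation}
By \textbf{(H7)} and \eqref{eq:XY}, we have $\|\sigma\|_H\le\delta^{-1}G_f\|X_s-Y_s\|_H+\chi\le(2G_f+\chi)\Lambda(U_s)$ a.e. Since $\Phi$ is convex and $4\lambda=\varpi_0$,
\begin{equation}\label{eq:jump}
\Phi\Big(\frac{\lambda\|\sigma\|_H}{\Lambda(U_s)}\Big)\le\frac12\Phi(\varpi_0G_f)+\frac12\Phi(2\lambda\chi).
\end{equation}
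Also, $2\lambda\int_E\chi|g-1|\,d\nu_T\le1+Q(g)$ by \eqref{eq:young} and \eqref{eq:chi}. Insert \eqref{eq:drift} and \eqref{eq:jump} into \eqref{eq:energy}, and use \eqref{eq:apriori} and \eqref{eq:chi}. For all $t$, this gives
\begin{align*}
\lambda\log\Lambda(U_t)\le{}&K+\lambda\int_0^T(F_s+\rho(Y_s))\,ds+\lambda c_1\\
&+1+\frac{Q(g)}2+\frac12\int_E\Phi(\varpi_0G_f)\,d\nu_T=:\lambda c_2 .
\end{align*}
The constant $c_2$ is finite by \textbf{(H5)} and Lemma \ref{lem:young}. By \eqref{eq:XY},
\[
\|X-Y\|_\infty\le\sqrt2\,e^{c_2}\delta\qquad\text{on }\Omega_1\cap\Omega_2\cap\{\mu^\epsilon\in\cU\}.
\]
Since $c_2$ depends on neither $\delta$ nor $\epsilon$, we may choose $\delta$ at the outset so that $\sqrt2\,e^{c_2}\delta\le\eta$. The complement of $\Omega_1\cap\Omega_2$ has probability at most $2e^{-K/\epsilon}$. This proves \textbf{(C2)} and completes the proof of Theorem \ref{thm:main}.
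\end{proof}

\end{document}
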